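# The periods of sinh-Gordon spectral curves

Claude

*Autonomous unpublished manuscript*

**Abstract.** A spectral curve of the sinh-Gordon equation of genus $g$ determines a plane of periods in $\mathbb R^g$, which is rational exactly for doubly periodic solutions. We determine which planes occur, for every $g\ge2$. We also compute the monodromy group and classify the rational planes that occur up to monodromy. For $g\ge 3$ this splits every value of the invariants of Hasse, Ogilvie and Schmidt into infinitely many nonempty classes. Finally, we compute the rank of the period map at every curve.

## 1. Introduction

Fix $g\ge2$ and put $h=\lfloor g/2\rfloor$. Let $\mathcal P^m$ be the real space of complex polynomials with $\lambda^m\overline{p(1/\bar\lambda)}=p(\lambda)$. Let $\mathcal H=\mathcal H^g_0$ be the set of $a\in\mathcal P^{2g}$ with simple roots, $a(0)=1$, and $\lambda^{-g}a>0$ on the unit circle. The curve $\Sigma_a:\nu^2=\lambda a(\lambda)$ has a hyperelliptic involution $\sigma$ and a real involution $\rho$ fixing the points with $|\lambda|=1$.

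The $b\in\mathcal P^{g+1}$ for which $\Theta_b=b\,d\lambda/(\lambda\nu)$ has imaginary periods form a real plane $\mathcal B_a$. The isomorphism $b\mapsto b(0)\in\mathbb C$ gives it a complex structure $J$. The $A$-periods of these differentials vanish. Their $B$-periods, divided by $i$, embed $\mathcal B_a$ as a plane $\Pi_a\subset\mathbb R^g$ [HOS, §1]. We orient $\Pi_a$ by $J$. The *isoperiodic sets* $\mathcal H(a)$ and $\mathcal H(a,\tau)$ are the connected components of the level sets of $\Pi_a$ and of $(\Pi_a,J)$. The curve belongs to a doubly periodic solution exactly when $\Pi_a$ is rational.

### Known results

Hasse, Ogilvie and Schmidt [HOS] proved the following.

- If $\mathcal B_a$ has at most one common root, counted with multiplicity, the two isoperiodic sets are manifolds near $a$, of dimensions $3$ and $1$ (Theorem 2.3).
- The plane $\Pi_a$ is well defined up to the group $\mathrm{CA}(g)\subset \mathrm{GL}(g,\mathbb Z)$ of matrices that are permutations modulo $2$. The orbits of rational planes correspond to unordered triples $(n_1,n_2,n_3)$ (Theorem 3.4).
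- The complex structure adds a point $\tau$ in one of three modular curves $\mathcal F_1,\mathcal F_3,\mathcal F_6$ (Theorem 3.6).

Ogilvie [O] proved that every permissible triple occurs. Genus two is studied in detail in [KPS].

### The half curve

Let $S=S_a$ be the part of $\Sigma_a$ with $|\lambda|\le1$. It has genus $h$, with one boundary circle for even $g$ and two for odd $g$. Its ramification points are the point $o$ over $\lambda=0$ and points $W_1,\dots,W_g$.

Disjoint arcs from $0$ to the roots of $a$ in the disc lift to a basis $C_1,\dots,C_g$ of $H=H_1(S,\mathbb Z)$. Modulo $A$-cycles these are the $B$-cycles of an adapted basis in the sense of [HOS]. Thus $\Pi_a\subset H^*_{\mathbb R}=H^1(S,\mathbb R)$. The class $e_j$ of $C_j$ in $H/2H$ does not depend on the arc, and $\mathrm{CA}(g)$ is the group permuting the $e_j$. The lattice $H$ also carries an intersection form. Put
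$$\Gamma=\{\gamma\in \mathrm{CA}(g):\gamma\text{ preserves the intersection form of }H\}.$$

For odd $g$ let $\delta\in H$ be the class of a boundary circle; it generates the radical of the form. For even $g$ put $\delta=0$. The lattice $\bar H=H/\mathbb Z\delta$ is unimodular symplectic. So is its dual $V=\{y\in H^*:y(\delta)=0\}$, with the cup product $\omega$.

We have $e_i\cdot e_j=1$ for $i\neq j$. Hence $\delta\equiv\sum e_j$ for odd $g$; in this case put $\mathcal I=\{1,\dots,g\}$. For even $g$ put $e_0=\sum_{j\geq 1} e_j$ and $\mathcal I=\{0,\dots,g\}$. In both cases we get $2h+1$ classes in $\bar H/2\bar H$, with pairwise intersections $1$, whose only relation is $\sum_{\mathcal I}e_i=0$.

Fix these data for one reference curve. A *marking* of $a$ is an isomorphism $H\to H_1(S_a,\mathbb Z)$ preserving the intersection form and the set $\{e_1,\dots,e_g\}$. Two markings differ by an element of $\Gamma$. An oriented plane in $H^*_{\mathbb R}$, possibly with a complex structure, *occurs* if it comes from some marked $a\in\mathcal H$.

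An *admissible basis* of a rational oriented plane $\Pi$ is a positive basis $(x,y)$ of $\Pi\cap H^*$ with $y(\delta)=0$ and $x(\delta)\ge0$. Give the index $i$ the *colour* $(x(e_i),y(e_i))\in\mathbb F_2^2$. Number the colours $(0,0),(1,0),(0,1),(1,1)$ as $0,1,2,3$. Let $n_c$ count the indices of colour $c$ in $\{1,\dots,g\}$, and let $\mu_c$ count those in $\mathcal I$. Up to order, $(n_1,n_2,n_3)$ is the triple of [HOS]. Together with $g$ it determines the $\mu_c$.

For odd $g$ fix $x_0\in H^*$ with $x_0(\delta)=1$ and all $x_0(e_j)$ odd. For even $g$ put $x_0=0$. Define
$$k=x(\delta),\qquad N=\omega(x-kx_0,\,y)\in\mathbb Z/2k\mathbb Z .$$
These do not depend on $x_0$ or on the admissible basis, and they are $\Gamma$-invariant. So they are constant on isoperiodic sets. When $k=0$, and in particular for even $g$, $N=\omega(x,y)$ is an integer.

### New results

**Theorem A (image of the period map).** *Let $\Pi\subset H^*_{\mathbb R}$ be an oriented plane.*

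1. *If $\Pi\not\subset V_{\mathbb R}$, then $\Pi$ occurs, with every complex structure compatible with its orientation.*
2. *If $\Pi\subset V_{\mathbb R}$ is not rational, then $\Pi$ occurs if and only if $\omega$ is positive on $\Pi$.*
3. *If $\Pi\subset V_{\mathbb R}$ is rational, then $\Pi$ occurs if and only if*
$$2N+1\ \ge\ \mu_0^2+\mu_1^2+\mu_2^2+\mu_3^2.\tag{1}$$
4. *For even $g$ there is $N_0(g)$ such that every rational plane with $N\ge N_0(g)$ occurs with every compatible complex structure.*

We encode $(\Pi,J)$ by the class $U=v+iJv$, where $0\ne v\in\Pi$; it is defined up to $\mathbb C^\times$. For an admissible basis, $U$ is a multiple of $x+\tau y$ with $\tau$ in the upper half-plane $\mathbb H$. This is the $\tau$ of [HOS] for the basis $(y,-x)$.

**Theorem B (complete period invariants).**

1. *The monodromy group on $H$, generated by deformations in $\mathcal H$ and the isomorphisms $\sigma$ and $\lambda\mapsto e^{2\pi i/g}\lambda$, is exactly $\Gamma$.*
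2. *Two rational oriented planes that occur are $\Gamma$-equivalent if and only if they have admissible bases with the same $(n_1,n_2,n_3,k,N)$. The same holds for planes with complex structure if $\tau$ is added to the list.*
3. *A tuple $(n_1,n_2,n_3,k,N)$ with $n_c,k\geq 0$ occurs if and only if all of the following hold:*
   - *$n_1+n_2+n_3\le g$, and at least two of $n_1,n_2,n_3$ are positive;*
   - *$N\equiv n_1n_2+n_1n_3+n_2n_3\pmod 2$;*
   - *$k=0$ for even $g$, while $n_2\equiv n_3$ and $k\equiv n_1+n_3\pmod 2$ for odd $g$;*
   - *$\gcd(k,N)=1$ if $g\le3$;*
   - *(1) holds if $k=0$.*
4. *For $g\ge3$, every value (triple, $\tau$) of the invariants of [HOS] occurs with infinitely many values of $(k,N)$, hence on infinitely many isoperiodic sets.*

For $k=0$ the complete invariant consists of the triple and $\tau$ of [HOS] together with $N$. For $k>0$ the only change of admissible basis is $x\mapsto x+ny$. So $n_1$ is a distinguished entry of the triple, and $\tau$ is defined in $\mathbb H/\mathbb Z$ if $n_2=n_3$, and in $\mathbb H/2\mathbb Z$ after normalizing $n_2>n_3$ otherwise.

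For example, when $g=4$ the values that occur are $N=N_{\min},N_{\min}+2,\dots$, with:

| triple | (1,1,0) | (1,1,1) | (2,1,0) | (2,2,0) | (2,1,1) | (3,1,0) |
|---|---|---|---|---|---|---|
| $N_{\min}$ | 3 | 3 | 4 | 4 | 5 | 5 |

**Theorem C (rank).** *Let $d$ be the number of common roots of $\mathcal B_a$, with multiplicity. Then $d\le g-1$. At $a$, the map $a\mapsto\Pi_a\in\mathrm{Gr}(2,\mathbb R^g)$ has corank $\max(0,d-3)$, and the map $a\mapsto(\Pi_a,J)\in\mathbb{CP}^{g-1}$ has corank $\max(0,d-1)$. In particular $\mathcal H(a)$ is a $3$-manifold near $a$ whenever $d\le3$, and everywhere when $g\le4$.*

Here corank means the codimension of the image of the differential. As in [HOS] and [O], we do not impose closing conditions at a Sym point. We do not claim that the curves with given invariants form a connected set.

Inequality (1) has the form of the Treibich–Verdier inequality for hyperelliptic tangential covers of an elliptic curve [TV, T]. Our curves come with no such cover. We adapt the idea, described in [T, §1], of intersecting with the theta divisor at four half-periods, and use a harmonic Abel map in place of the holomorphic one. The use of orbit closures to realize periods is due to Kapovich [K]. The braid action on periods is used for a related problem in [BG].

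## 2. The dipole, and the proof of Theorem C

Near $o$ use the coordinate $\zeta$ with $\zeta^2=\lambda$ and $\nu\sim\zeta$. Let $b_1\in\mathcal B_a$ have $b_1(0)=-\frac12$, and put $b_2=Jb_1$. Let $u_j$ be the $\sigma$-odd primitive of $\operatorname{Re}\Theta_{b_j}$. Since $\rho^*\Theta_b=-\overline{\Theta_b}$, we have $u_j\circ\rho=-u_j$.

So $f=u_1-iu_2$ is the unique harmonic function on $S\setminus\{o\}$ that vanishes on $\partial S$ and has $f-1/\zeta$ harmonic at $o$. We call it the *dipole*. As $\Theta_{b_j}=du_j+i{*du_j}$, the pair $(\Pi_a,J)$ is encoded by
$$U=\tfrac12[*d\bar f].$$
On a closed hyperelliptic curve with a Weierstrass point $o$ and an odd coordinate $\zeta$, the dipole is the unique odd harmonic function with the same singularity. We define $U$ by the same formula.

Let $\beta$ be a harmonic $1$-form, with $\beta=d\psi$ near $o$. In the bordered case assume that $U(\delta)=0$ and that $\beta$ pulls back to zero on $\partial S$. Then
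$$\omega(\beta,\bar U)=-2\pi\,\partial_\zeta\psi(o).\tag{2}$$
To see this, integrate $\beta\wedge *df=d(f\,{*\beta})$ outside a small disc about $o$. The bilinear relation and Stokes' theorem give $\omega(\beta,[*df])=\oint(\psi\,{*df}-f\,{*d\psi})$, with no contribution from $\partial S$. The last integral equals $-4\pi\partial_\zeta\psi(o)$.

**Proof of Theorem C.** Put $P=\frac12(b_1-ib_2)$ and $P^*=\frac12(b_1+ib_2)=\lambda^{g+1}\overline{P(1/\bar\lambda)}$. Then $\partial f=\Theta_P$ and $\partial\bar f=\Theta_{P^*}$. Also
$$P(0)\neq0,\quad P^*(0)=0,\quad \deg P\le g,\quad \deg P^*=g+1,\quad \deg\gcd(P,P^*)=d.$$

Suppose $d\ge g$. The function $P^*/P$ then has degree one, vanishes at $0$, and has modulus $1$ on the unit circle. So $P^*=c\lambda P$ with $|c|=1$. Near an interior point other than $o$ we therefore have $f=F+\bar G$, with $F,G$ holomorphic and $G'=c\lambda F'$. Hence $f$ has positive local degree at every interior point.

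The map $f:S\setminus f^{-1}(0)\to\widehat{\mathbb C}\setminus\{0\}$ is proper. It has degree one, as the fibre over $\infty$ shows, so it is injective. But $f(W_1)=0$ by oddness, so all small values are taken near $W_1$. Some small nonzero values are also taken near $\partial S$. This contradiction gives $d\le g-1$.

Identify a polynomial $p$ of degree at most $g-1$ with a linear functional on $B$-period vectors. With $\eta=p\,d\lambda/\nu$, it is
$$\langle p,\Theta\rangle=\sum_j\int_{A_j}\eta\int_{B_j}\Theta=2\pi i\sum\operatorname{Res}\Big(\Theta\int\eta\Big),$$
for $\Theta$ of the second kind with zero $A$-periods. The only pole of $\Theta_P$ is over $0$, and that of $\Theta_{P^*}$ is over $\infty$. So $p$ annihilates the periods of $\Theta_P$ exactly when $p(0)=0$, and those of $\Theta_{P^*}$ exactly when $\deg p\le g-2$.

A complexified covector on the real manifold $\mathbb{CP}^{g-1}$ is therefore a pair $(p_1,p_2)$ with $p_1(0)=0$ and $\deg p_2\le g-2$. On the Grassmannian, both polynomials must satisfy both conditions. The pullback of such a covector to $\mathcal H$ is $\langle p_1,\dot\Theta_P\rangle+\langle p_2,\dot\Theta_{P^*}\rangle$.

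The derivatives $\dot\Theta$, taken at fixed $\lambda$, have poles only at the roots $\alpha$ of $a$. There $\dot\Theta$ has the principal part of $\dot\alpha\,\Theta/(2(\lambda-\alpha))$. So the pullback is
$$4\pi i\sum_\alpha\frac{F(\alpha)}{\alpha^2a'(\alpha)}\,\dot\alpha,\qquad F=p_1P+p_2P^* .$$
The complexified tangent space of $\mathcal H$ is $\{\sum\dot\alpha/\alpha=0\}$. Thus the pullback vanishes exactly when $F=c\lambda a'+c'a$ for constants $c,c'$. As $F(0)=0$ and $\deg F\le2g-1$, this means $F=0$.

With $D=\gcd(P,P^*)$, the solutions of $F=0$ are $(p_1,p_2)=r\,(P^*/D,-P/D)$ for polynomials $r$. The projective conditions say $\deg r\le d-2$. The Grassmannian conditions say $\deg r\le d-3$ and $r(0)=0$. Counting dimensions finishes the proof. ∎

**Corollary 2.1.** *The set of classes $U\in H^*_{\mathbb C}$ that occur has an interior point lying in $V_{\mathbb C}$.*

*Proof.* Take $a=\lambda^{2g}+3\lambda^g+1$, with the automorphism $\varphi(\lambda,\nu)=(e^{2\pi i/g}\lambda,e^{\pi i/g}\nu)$. Uniqueness of the dipole gives $f\circ\varphi=e^{-\pi i/g}f$. Since $\varphi_*\delta=\pm\delta$, we get $U(\delta)=0$. Moreover $P$ and $P^*/\lambda$ are polynomials in $\lambda^g$. So $g$ divides $d$, hence $d=0$, and the map to $\mathbb{CP}^{g-1}$ is a submersion at $a$. ∎

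## 3. Monodromy and orbits

Write $\mathrm{Sp}(V)[2]$ for the level two subgroup of $\mathrm{Sp}(V)$. Extend it to $H^*$ by fixing $x_0$. The group $\Gamma$ contains $\mathrm{Sp}(V)[2]$ and the *shears* $x\mapsto x+2x(\delta)\xi$, $\xi\in V$. Together they generate the subgroup $\Gamma_2$ of elements that fix $\delta$ and are trivial modulo $2$.

We use two standard facts. The group $\mathrm{Sp}(V)$ surjects onto $\mathrm{Sp}(V/2V)$. The group $\mathrm{Sp}(V)[2]$ is transitive on the primitive vectors in each nonzero class modulo $2$.

**Proof of Theorem B(1).** The surface $S_a$ is the double cover of the disc branched at $0$ and at $g$ further points $\alpha_j$. The only constraint on these is $\prod(-\alpha_j)>0$, which a rotation can always achieve. So the monodromy group is generated by $\sigma=-1$ and the braids on $g+1$ strands that fix the strand at $0$. It lies in $\Gamma$ and induces all permutations of the $e_j$. It remains to show that it contains $\Gamma_2$.

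For $h\ge2$ this follows from the theorems of A'Campo [A] and Brendle–Margalit [BM, Theorem 3.3]. They state that the pure braid group on $2h+1$ strands maps onto $\mathrm{Sp}_{2h}(\mathbb Z)[2]$, and that the one on $2h+2$ strands maps onto the stabilizer of $\delta$ in $\mathrm{Sp}_{2h+2}(\mathbb Z)[2]$. In the second case $H=\delta^\perp$, on which this stabilizer induces $\Gamma_2$.

For $h=1$, the pure braids on three strands give $\mathrm{SL}_2(\mathbb Z)[2]$ on $\bar H$. If $g=3$, disjoint arcs joining complementary pairs of branch points lift to cycles $c$ and $c\pm\delta$. The quotient of their squared Dehn twists is $v\mapsto v\pm2(v\cdot c)\delta$. Taking $c=C_1,C_2$ gives all shears. ∎

For $x,y\in V$ we have
$$\omega(x,y)\equiv\sum_{i\in\mathcal I}x(e_i)y(e_i)\pmod2,\tag{3}$$
because $\sum_i y(e_i)e_i$ has intersection number $y(e_j)$ with each $e_j$. It follows that $N\equiv n_3$ for odd $g$, where $n_2\equiv n_3$. For even $g$ it gives $N\equiv n_3+(n_1+n_3)(n_2+n_3)$. In both cases
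$$N\equiv n_1n_2+n_1n_3+n_2n_3\pmod 2.\tag{4}$$

Call $(x,y)$ a *primitive pair* if $x,y\in H^*$ are independent modulo every prime.

**Lemma 3.1.** *Let $(x,y)$ and $(x',y')$ be primitive pairs that are congruent modulo $2$, with $y,y'\in V$. If they have the same $(k,N)\ne(0,0)$, they are $\Gamma_2$-equivalent.*

*Proof.* We may assume $y=y'$. Choose $y^*\in V$ with $\omega(y^*,y)=1$, and let $V'=\langle y^*,y\rangle^\perp$. After a shear,
$$x=kx_0+Ny^*+my+w,\qquad x'=kx_0+Ny^*+m'y+w',\tag{5}$$
with the same integer $N$ and with $w,w'\in V'$. Let $D=\gcd(k,N)$. By primitivity, no prime factor of $D$ divides $w$ or $w'$. The stabilizer of $y$ in $\Gamma_2$ provides the following moves, for $\xi\in V'$:

- (i) $m\mapsto m\pm2D$, from shears and squared transvections along $y$;
- (ii) $w\mapsto w+2k\xi$, from shears;
- (iii) $(m,w)\mapsto(m+2\omega(w,\xi),\,w+2N\xi)$, from the map $y^*\mapsto y^*+2\xi$, $v\mapsto v+2\omega(v,\xi)y$ for $v\in V'$;
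- (iv) the action of $\mathrm{Sp}(V')[2]$ on $w$.

If $V'=0$, then $D=1$ and (i) suffices. Otherwise use (iii) to arrange $m\equiv m'\pmod{2D}$. Moves (ii) and (iii) with $\xi\in DV'$ keep this congruence, and they can add any element of $2D^2V'$ to $w$ or $w'$.

Since $V'$ has rank at least two, a vector that is primitive modulo an integer lifts to a primitive vector. So if $w\notin2V'$, we can make $w$ and $w'$ primitive. If $w\in2V'$, then $D$ is odd, and we can make $w/2$ and $w'/2$ primitive and congruent modulo $2$. In either case (iv) and (i) finish the proof. ∎

**Lemma 3.2.** *The first four conditions of Theorem B(3) hold if and only if the tuple comes from an admissible basis of a rational oriented plane.*

*Proof.* Necessity follows from independence modulo $2$, from (4), from $\delta\equiv\sum e_j$ for odd $g$, and from (5) with $V'=0$ when $g\leq 3$.

Conversely, choose a colouring with the given counts. Lift its second coordinate to a primitive $y\in V$. By the parity conditions, its first coordinate lifts to an $x$ of the form (5) with the given $k$ and $N$. If $h\ge2$, take $w$ primitive or twice a primitive vector. If $h=1$, use $\gcd(k,N)=1$. In both cases $x,y$ are independent modulo every prime. ∎

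## 4. The necessary conditions

In this section $a\in\mathcal H$ and $\Pi=\Pi_a\subset V_{\mathbb R}$.

### Positivity

Put $\eta_0=d\lambda/\nu$ for even $g$, and $\eta_0=i(\lambda-1)\,d\lambda/\nu$ for odd $g$. This form has no zeros in the interior of $S$. Let
$$\mathcal D=\{\operatorname{Re}(p\,\eta_0):p\in\mathcal P^{2h-1}\}.$$
These harmonic forms are odd under $\sigma$ and $\rho$, so they pull back to zero on $\partial S$.

No nonzero element of $\mathcal D$ is exact on $S$. Its primitive would be a nonconstant harmonic function, constant on each boundary circle. This is impossible for even $g$. For odd $g$, Hopf's lemma would forbid its zero over $\lambda=1$. As $\dim\mathcal D=2h$, we may identify $\mathcal D=V_{\mathbb R}$, and then $\omega(\beta,\beta')=\int_S\beta\wedge\beta'$.

By (2), for $\beta\in\mathcal D$ and the coordinate vectors $\partial_1,\partial_2$ of $\zeta$ at $o$,
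$$\omega(\operatorname{Re}U,\beta)=\pi\beta(\partial_1),\qquad\omega(\operatorname{Im}U,\beta)=\pi\beta(\partial_2).\tag{6}$$
So the symplectic complement $\Pi^\perp$ consists of the forms that vanish at $o$.

The key property of $\mathcal D$ is the following.

**(I)** *For every effective divisor $\Delta$ of degree $h$ in the open unit disc, the restriction map $\mathcal P^{2h-1}\to\mathbb C[\lambda]/(\Delta)$ is a real isomorphism.*

Indeed, an element of the kernel also vanishes on the reflection of $\Delta$ in the unit circle. It then has $2h$ zeros on $\mathbb{CP}^1$, so it is zero. The dimensions agree.

For $\beta_1,\dots,\beta_{2n}\in\mathcal D$, consider the top form $\Omega=\bigwedge_i\sum_j\mathrm{pr}_j^*\beta_i$ on $S^n$. Expanding the product gives
$$\int_{S^n}\Omega=n!\,\operatorname{Pf}\big(\omega(\beta_i,\beta_j)\big).\tag{7}$$
The form $\Omega$ vanishes at a tuple exactly when a nontrivial combination of the $\beta_i$ vanishes at all its points.

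**Proposition 4.1.** *We have $\omega(\operatorname{Re}U,\operatorname{Im}U)>0$.*

*Proof.* Let $G\subset S^{h-1}$ be the set of tuples of interior points with distinct nonzero values of $\lambda$. It is connected and has full measure. For a basis of $\Pi^\perp$, property (I) shows that $\Omega$ has no zero on $G$. By (7), $\Pi^\perp$ is symplectic, and hence so is $\Pi$. Choose the basis of $\Pi^\perp$ to be symplectic. Then $\Omega>0$ on $G$.

Add a symplectic basis $\beta,\beta'$ of $\Pi$. By the same argument, the resulting top form on $S^h$ is positive at all interior tuples with distinct values of $\lambda$. On $\{o\}\times G$ it equals $(\beta\wedge\beta')_o\wedge\Omega$. So $(\beta\wedge\beta')(\partial_1,\partial_2)>0$. By (6) this number is $\pi^{-2}\omega(\operatorname{Re}U,\operatorname{Im}U)$. ∎

### The quadratic inequality

Now let $\Pi$ be rational, and put $\Lambda=\Pi\cap V$ and $\Lambda^\perp=\Pi^\perp\cap V$. If $h=1$, then $N=1$ and $\mu=(0,1,1,1)$, so (1) holds. Assume $h\ge2$.

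Let $X$ be the closed surface obtained by collapsing each boundary circle of $S$ to a point. For even $g$ call the new point $W_0$. Integration from $o$ defines a continuous $\sigma$-odd map
$$\mathcal A:X\to\mathbb T=\operatorname{Hom}(V,\mathbb R/\mathbb Z),\qquad\text{with }\mathcal A(W_i)=e_i/2\quad(i\in\mathcal I).$$
For $i=0$, note that the lift of an arc from $0$ to the unit circle is a cycle in $X$ meeting each $C_j$ once, so its class is $e_0$.

Extend $\mathcal A$ additively to $X^{h-1}$. Let
$$\Phi:X^{h-1}\to\mathbb T'=\operatorname{Hom}(\Lambda^\perp,\mathbb R/\mathbb Z)$$
be its composition with restriction. This is a map of closed manifolds of dimension $2h-2$. With a suitable orientation of $\mathbb T'$, it is an orientation-preserving local diffeomorphism on $G$. It maps the complement of $G$ to a null set, since it is smooth on $S^{h-1}$.

As $V$ is unimodular, $\Lambda^\perp$ has the same discriminant $N^2$ as $\Lambda$. So (7) gives
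$$\deg\Phi=(h-1)!\,N,\tag{8}$$
and almost every point has exactly this many preimages. We will find many preimages of points near $0$.

**Lemma 4.2.** *Let $s\ge2$ and let $\pi_j$ denote the $j$-th power sum. A generic fibre of $(\pi_3,\pi_5,\dots,\pi_{2s-1}):\mathbb C^{s-1}\to\mathbb C^{s-1}$ contains at least $(s-1)!\,s(s+1)/2$ regular points.*

*Proof.* Put $M=s(s+1)/2$. By the Vandermonde determinant, $\pi_1,\pi_3,\dots,\pi_{2s-1}$ are algebraically independent in $s$ variables. In $s-1$ variables they map dominantly to an irreducible hypersurface $R=0$.

Let $\theta$ be the Schur function of the partition $(s,s-1,\dots,1)$. All its hook lengths are odd and at most $2s-1$. By the Murnaghan–Nakayama rule, $\theta$ is a polynomial in $\pi_1,\pi_3,\dots,\pi_{2s-1}$, of weight $M$, and it contains the monomial $\pi_1^M$. It vanishes in $s-1$ variables, so $R$ divides $\theta$.

Evaluated in $s$ variables $\zeta_i$, the polynomial $R$ is nonzero and vanishes on the $M$ hyperplanes $\zeta_i=0$ and $\zeta_i+\zeta_j=0$. So its weight is at least $M$, and $R$ is a constant multiple of $\theta$. Hence the hypersurface has $M$ points over a generic $(\pi_3,\dots,\pi_{2s-1})$. Each comes from a tuple with distinct entries, which has $(s-1)!$ orderings. Regularity follows from Sard's theorem. ∎

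**Lemma 4.3.** *Let $I\subset\mathcal I$ with $s=h-|I|\ge1$. Let $O\subset X^{h-1}$ be an open set containing all orderings of the tuple formed by the $W_i$, $i\in I$, and $s-1$ copies of $o$. Then every neighbourhood of $0\in\mathbb T'$ contains a nonempty open set whose points have at least $(h-1)!\,s(s+1)/2$ preimages in $O$.*

*Proof.* By (I), $\Pi^\perp\otimes\mathbb C$ contains forms whose primitives near $o$ are
$$\psi_j=\zeta^{2j+1}+O(|\zeta|^{2s+1}),\qquad 1\le j\le s-1 .$$
Their real and imaginary parts span a complement in $\Pi^\perp$ of the subspace $\mathcal D_s$ of forms with $\lambda^s\mid p$. This subspace has dimension $2|I|$, and its primitives are $O(|\zeta|^{2s+1})$ at $o$.

Choose coordinates $z=(z_i)_{i\in I}$ centred at the $W_i$. Let $\chi(z)\in\mathcal D_s^*$ be the sum of the integrals from $W_i$ to $z_i$. We claim that
$$\chi(z)=\chi_1(z)+O(|z|^2),$$
where $\chi_1:\mathbb C^I\to\mathcal D_s^*$ is a homeomorphism that is positively homogeneous of degree one. If all the $W_i$ are interior points, $\chi_1=d\chi_0$ is invertible by (I).

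If $0\in I$, write $\lambda=e^{-t+i\vartheta}$ near $\partial S$, with $\vartheta\in\mathbb R/4\pi\mathbb Z$. Use the topological coordinate $z_0=te^{i\vartheta/2}$ at $W_0$. The forms in $\mathcal D_s$ that vanish at the other $W_i$ have $p=p_1\ell$. Here $p_1\in\mathcal P^{2h-2}$ is fixed and has no zero on the unit circle, and $\ell$ ranges over $\mathcal P^1$. The functions $e^{-i\vartheta/2}\ell(e^{i\vartheta})$ are the real combinations of $\cos\frac\vartheta2$ and $\sin\frac\vartheta2$. So the two corresponding components of $\chi$ combine to $r(\vartheta)z_0+O(|z|^2)$, with $r$ real and nowhere zero. By (I), the remaining components have an invertible linear part in the other $z_i$. Thus $\chi_1$ is triangular with homeomorphisms on the diagonal, which proves the claim.

Let $\zeta_1,\dots,\zeta_{s-1}$ be the coordinates of the points near $o$. Substitute $\zeta_n=\epsilon\tilde\zeta_n$ and $z=\epsilon^{2s}\tilde z$. Divide the $\psi_j$-component of $\Phi$ by $\epsilon^{2j+1}$ and the $\mathcal D_s^*$-component by $\epsilon^{2s}$. All primitives change by $O(|z|)$ near the $W_i$. So, as $\epsilon\to0$, the rescaled map, measured from its value at the given tuple, converges locally uniformly to
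$$(\tilde\zeta,\tilde z)\mapsto\big(\pi_3(\tilde\zeta),\dots,\pi_{2s-1}(\tilde\zeta),\ \chi_1(\tilde z)\big).$$
We use the lemma only for tuples with $\Phi=0$, and this is understood in its statement.

By Lemma 4.2, which is not needed if $s=1$, some value of the limit map has $(s-1)!\,s(s+1)/2$ preimages at which the map is a local homeomorphism. By Brouwer degree these preimages persist, for small $\epsilon$ and for all nearby values. Finally, the tuple has $(h-1)!/(s-1)!$ distinct orderings. ∎

**Proposition 4.4.** *Inequality (1) holds.*

*Proof.* We first show that $\mathcal A(\Phi^{-1}(0))\subset\mathbb T$ is countable. Since $\mathcal A$ is odd and $\mathcal A(o)=0$, every value of $\mathcal A$ on $X^{h-1}$ has the form
$$m_0\mathcal A(Q_0)+\sum_{i=1}^rm_i\mathcal A(Q_i),\qquad r\le h-1 .$$
Here $Q_0$ is a fixed collapsed boundary circle, the $m_i$ are integers with $m_1,\dots,m_r\neq 0$, and $Q_1,\dots,Q_r$ are interior points with distinct nonzero values of $\lambda$. For fixed $r$ and $m_i$, property (I) shows that the induced map to $\mathbb T'$ is an immersion in $(Q_1,\dots,Q_r)$. Its zero set is therefore countable.

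For $v\in\Lambda/2\Lambda$ put $c_v=\frac12\omega(v,\cdot)\in\mathbb T$. These are four distinct points, and each restricts to $0\in\mathbb T'$. Choose disjoint balls around them whose boundaries avoid the countable set above. Let $O_v\subset X^{h-1}$ be their preimages under $\mathcal A$. Then $\Phi\ne0$ on $\partial O_v$. The local degree $d_v=\deg(\Phi,O_v,0)$ is therefore defined, and it counts the preimages in $O_v$ of almost every point near $0$. By (8),
$$\sum_v d_v\le(h-1)!\,N.$$

By (3), $c_v=\sum_{i\in I}\mathcal A(W_i)$, where $I$ is either $\{i:v(e_i)=1\}$ or its complement in $\mathcal I$. Take the smaller set and put $s_v=h-|I|\ge0$. Then
$$2s_v+1=\Big|\sum_{i\in\mathcal I}(-1)^{v(e_i)}\Big| .$$
If $s_v\geq 1$, the tuple of Lemma 4.3 has $\mathcal A=c_v$, so it lies in $O_v\cap\Phi^{-1}(0)$. That lemma gives $d_v\ge(h-1)!\,s_v(s_v+1)/2$, which is also true if $s_v=0$. Parseval's identity on $\mathbb F_2^2$ gives $\sum_v(2s_v+1)^2=4\sum_c\mu_c^2$. Therefore
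$$N\ge\sum_v\frac{(2s_v+1)^2-1}{8}=\frac{\sum_c\mu_c^2-1}{2}.\qquad∎$$

## 5. A construction

Call a symplectic basis $(\mathsf a_j,\mathsf b_j)_{j\le h}$ of $\bar H$ *paired* if there are $h$ disjoint pairs $\{j',j''\}\subset\mathcal I$ with $\mathsf a_j\equiv e_{j'}+e_{j''}$. Every choice of $h$ disjoint pairs comes from a paired basis, since these sums are independent and mutually orthogonal. Intersection numbers show that $e_{j'}\equiv\mathsf b_j$ modulo $2$ and the span of the $\mathsf a_i$.

**Proposition 5.1.** *Fix a paired basis. Let $\mathcal K$ be a compact set of pairs $(m,l)\in\mathbb R^h_{>0}\times\mathbb R^h_{>0}$ in which $l$ has distinct entries. There is $\epsilon_0>0$ with the following property. Let $0<\epsilon<\epsilon_0$, $(m,l)\in\mathcal K$ and $r\in\mathbb R^h$, and define $U\in V_{\mathbb C}$ by*
$$U(\mathsf a_j)=\epsilon m_j,\qquad U(\mathsf b_j)=\epsilon r_j+il_j .$$
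*If $g$ is even, $U$ occurs. If $g$ is odd, $U+t\operatorname{Im}U$ occurs for some $t\in\mathbb R$. In both cases the oriented plane of $U$ occurs.*

*Proof.* We realize $U$ on a closed curve of genus $h$ and then remove small discs.

**Step 1: closed curves.** For $c\in\mathbb C^h$ near $l$, and $T\in\mathbb C^h$ with large imaginary parts, consider
$$C:\quad Y^2=E\prod_{j=1}^h\big((E-c_j^2)^2-q_j\big),\qquad q_j=e^{2\pi iT_j}.$$
Let $o$ be the point $E=\infty$, and put $w=\sqrt E=1/\zeta$. The $j$-th *neck* is the annulus $|q_j|/\varrho\le|z|\le\varrho$, where $E-c_j^2=\frac12(z+q_j/z)$ and $\varrho$ is small and fixed. On it $\sigma(z)=q_j/z$, and it contains the Weierstrass points $z=\pm e^{\pi iT_j}$. The complement of the necks is the $w$-sphere minus discs about the points $\pm c_j$. We choose $z$ so that $|z|=\varrho$ surrounds $w=c_j$.

Identify $\bar H$ symplectically with $H_1(C,\mathbb Z)$ so that $\mathsf a_j$ is this circle, and the $e_i$ are the classes of the Weierstrass points other than $o$. This is possible: once the $\mathsf a_j$ and the pairs are matched, the remaining discrepancy modulo $2$ is removed by a change $\mathsf b_j\mapsto\mathsf b_j+\sum_i s_{ij}\mathsf a_i$ with $(s_{ij})$ symmetric.

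Let $\eta_j$ be the holomorphic forms dual to the $\mathsf a_j$. Let $Z$ be their matrix of $\mathsf b$-periods, and put $\kappa_j=-\pi i\,(\eta_j/d\zeta)(o)$. The linear equations that normalize the $\eta_j$ stay invertible at $q=0$, where
$$\eta_j=\frac1{2\pi i}\,\frac{2c_j\,dw}{w^2-c_j^2}.$$
In the $j$-th neck, $\eta_i$ is $\frac{\delta_{ij}}{2\pi i}\frac{dz}z$ plus the differential of a uniformly bounded function. Hence, as $q\to0$ and uniformly in $\operatorname{Re}T$,
$$\kappa=c+o(1),\qquad Z=\operatorname{diag}(T)+O(1).\tag{9}$$

Let $f$ be the dipole of $C$. Its class $U_C=-i[\partial\bar f]$ is that of a holomorphic form. Let $(u,v)$ be its $\mathsf a$- and $\mathsf b$-periods. Applying (2) to the $\eta_j$ gives
$$v=Zu,\qquad(\operatorname{Im}Z)\,\bar u=\kappa.\tag{10}$$

Consider the holomorphic map
$$\Psi(c,T)=(\Psi_1,\Psi_2)=(\kappa-l,\ Zm-r-il/\epsilon)$$
on the polydisc $|c_j-l_j|\le\varrho$, $|m_jT_j-r_j-il_j/\epsilon|\le M$. Take $M$ large and then $\epsilon$ small. By (9) and Rouché's theorem, $\Psi$ has exactly one zero there, and it is nondegenerate. The constants are uniform for $(m,l)\in\mathcal K$ and $r\in\mathbb R^h$. The zero depends continuously on $r$.

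At this zero, (10) gives $U_C=U$. In general the periods $(u',v')$ of $U-U_C$ satisfy
$$Zu'-v'=\epsilon\Psi_2,\qquad(\operatorname{Im}Z)\,\bar u'=\epsilon\operatorname{Im}\Psi_2-\Psi_1 .$$
So $(c,T)\mapsto U_C$ is a local diffeomorphism at the zero.

**Step 2: removing discs.** For $Q\in C\setminus\{o\}$ and large $R$, let $S_R=\{|E-E(Q)|\ge1/R\}$. After a rotation, the function $\lambda=1/(R(E-E(Q)))$ identifies $S_R$ with a half curve $S_a$. Its spectral genus is $2h$ if $Q$ is a Weierstrass point, and $2h+1$ otherwise.

Our identification of $\bar H$ with $H_1(C,\mathbb Z)$ gives a marking of $S_R$. For even $g$ we take $Q$ to be the Weierstrass point belonging to $e_0$. For odd $g$ we lift the identification to $H$, and correct the lift by a homomorphism $\bar H\to\mathbb Z\delta$ so that it matches the $e_j$.

Let $f_R$ be the dipole of $S_R$ for the same $\zeta$, and $U_R$ its class. The function $f_R-f$ is odd and harmonic, and it is uniformly bounded by the maximum principle. Any limit as $R\to\infty$ extends to an odd harmonic function on $C$, so it is zero. Thus $f_R\to f$ away from $Q$ and $\sigma Q$, and the periods of $U_R$ converge on cycles avoiding these points. The same argument applies to convergent sequences of pairs $(C,Q)$, so the convergence is uniform in compact families.

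For even $g$, the maps $(c,T)\mapsto U_R$ therefore converge uniformly to a local diffeomorphism that takes the value $U$. By Brouwer degree, $U_R=U$ has a solution for large $R$. This proves the even case.

If $Q$ is not a Weierstrass point, the mean of $f_R$ on a fixed small circle $|E-E(Q)|=r_0$ about $Q$ is $\frac1{2\pi}\log(Rr_0)\oint *df_R$. This mean tends to $f(Q)$. With the appropriate sign of $\delta$, we get
$$\pi^{-1}(\log R)\,\overline{U_R(\delta)}\to f(Q).\tag{11}$$
So for odd $g$ we need a stable zero of $f$ that is not a Weierstrass point.

**Step 3: odd $g$.** Consider the curves of Step 1 as $\epsilon\to0$. The $\mathsf a$-periods of $\partial f$ and $\partial\bar f$ are $O(\epsilon)$. These forms are determined by their $\mathsf a$-periods and principal parts, through the same invertible linear equations as before. So $\partial f\to dw$ and $\partial\bar f\to0$ outside the necks. By oddness, $f\to w$ there. All this is uniform in $r$.

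In the first neck, put $q=q_1$ and $\sqrt q=e^{\pi iT_1}$. Oddness gives the expansion
$$f=\gamma\log|z/\sqrt q|+\sum_{n\ge1}\Big(A_n\big(z^n-(q/z)^n\big)+B_n\overline{\big(z^n-(q/z)^n\big)}\Big).$$
Compare it with the limit $\sqrt{l_1^2+z/2}$ near $|z|=\varrho$. This yields
$$\gamma\log|q|^{-1/2}\to l_1,\qquad A_1\to\frac1{4l_1},\qquad B_1\to0,\qquad A_n,B_n=O(\varrho^{-n}).$$
Write $z=\sqrt q\,e^{\xi_1+i\xi_2}$. At the Weierstrass point $W$ given by $z=\sqrt q$ we have $f=0$ and
$$\partial_{\xi_1}f=|\gamma|(1+o(1)),\qquad\partial_{\xi_2}f=\frac{i\sqrt q}{2l_1}(1+o(1)).$$
So, for small $\epsilon$, the Jacobian of $f$ at $W$ is positive if $\operatorname{Re}T_1=0$ and negative if $\operatorname{Re}T_1=1$.

Fix such an $\epsilon$. The classes $U^t=U+t\operatorname{Im}U$ have the form in the proposition, with $r$ replaced by $r+tl/\epsilon$. Along the corresponding path of curves, $\operatorname{Re}T_1$ is continuous and unbounded in both directions. Choose $t_0$ and $t_1$ at which it equals $0$ and $1$, and let $L$ be the interval between them.

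By Step 1 there is a continuous family of curves with $U_C=U^t+\xi$, for $t\in L$ and $\xi$ in a small closed ball $B\subset V_{\mathbb C}$ about $0$. Let $Q$ run around a small circle about $W$, with angle $\vartheta$. If the circle and $B$ are small enough, $\vartheta\mapsto f(Q)$ has winding number $1$ at $t_0$ and $-1$ at $t_1$. So the map
$$B\times L\times S^1\to V_{\mathbb C}\times\mathbb C,\qquad(\xi,t,\vartheta)\mapsto(\xi,f(Q)),$$
has no zero on the boundary and has degree $\pm2$ at the origin.

Represent the $\mathsf a_j,\mathsf b_j$ by cycles that avoid a disc about $W$ containing the circle. By Step 2 and (11), the map above is the uniform limit of
$$\Big(U_R|_{\mathsf a,\mathsf b}-U^t,\ \ \pi^{-1}(\log R)\,\overline{U_R(\delta)}\Big).$$
For large $R$ this map has a zero, and there $U_R=U^t$. ∎

## 6. Proofs of Theorems A and B

The set of classes $U$ that occur is invariant under $\Gamma$ and $\mathbb C^\times$. The necessity statements in A(2) and A(3) are Propositions 4.1 and 4.4.

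### Proof of A(1)

Scale $U$ so that $U(\delta)=1$. Then $0\ne\operatorname{Im}U\in V_{\mathbb R}$. Let $U_0\in V_{\mathbb C}$ be an interior point as in Corollary 2.1. After perturbing and scaling $U_0$, we may assume that $c=\operatorname{Im}U_0$ lies in $V$ and that $\omega(\operatorname{Im}U,c)\ne0$.

Suitable even powers of the transvection along $c$ send $\operatorname{Im}U$ to $\operatorname{Im}U+t_nc$, with $t_n\to+\infty$. A shear does not change the imaginary part, and it can move the real part to within a bounded distance of $t_n\operatorname{Re}U_0$. We obtain $\gamma_n\in\Gamma$ with $\gamma_nU/t_n\to U_0$. So $U$ occurs. ∎

### Sufficiency in A(3)

Let $(x,y)$ be an admissible basis, and assume (1). The indices of colours $2,3$ form a group of even positive size. Those of colours $0,1$ form a group of odd size. In each group form as many pairs of different colours as possible. Then pair the remaining indices within each group, leaving one index over. Choose a corresponding paired basis.

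Put $m_j=1$ for a pair of different colours and $m_j=2$ for a pair of equal colours. Assign $l_j=1,3,5,\dots$ to the pairs of the first group and $l_j=2,4,6,\dots$ to those of the second. In each group give the smallest values to the pairs with $m_j=2$. Then, modulo $2$,
$$x(\mathsf a_j)\equiv m_j,\qquad y(\mathsf a_j)\equiv0,\qquad y(\mathsf b_j)\equiv l_j .$$
The two groups contribute to $\sum m_jl_j$ the amounts
$$\frac{(\mu_2+\mu_3)^2+(\mu_2-\mu_3)^2}4\qquad\text{and}\qquad\frac{(\mu_0+\mu_1)^2+(\mu_0-\mu_1)^2-2}4 .$$
So $\sum m_jl_j=\frac12(\sum\mu_c^2-1)$. This number is congruent to $N$ modulo $2$, and it is at most $N$ by (1). Add the difference to the $m_j$ with $l_j=1$.

Define $x',y'\in V$ by
$$x'(\mathsf a_j)=m_j,\quad x'(\mathsf b_j)=x(\mathsf b_j),\quad y'(\mathsf a_j)=0,\quad y'(\mathsf b_j)=l_j.\tag{12}$$
This pair is congruent to $(x,y)$ modulo $2$, and $\omega(x',y')=N$. It is primitive, because $l$ is primitive and some $m_j$ equals $1$ or $2$. (For $h=1$ we have $N=m_1=1$.) By Lemma 3.1 it is $\Gamma$-equivalent to $(x,y)$. Proposition 5.1, applied to $\epsilon x'+iy'$, shows that $\Pi$ occurs. ∎

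### Proof of A(4)

For $g=2$ we have $|N|=1$, so assume $h\ge2$. Given the complex structure, choose an admissible basis with $\operatorname{Im}\tau\ge\sqrt3/2$. Choose a paired basis and $m_j\in\{1,2\}$ as above, numbered so that $y(\mathsf b_1)$ is odd. Only finitely many paired bases are needed, one for each colouring. We now choose $l$ differently.

Put $\gamma=1/(10h^2)$ and let $N$ be large. Let $l_1\in(\gamma N,2\gamma N)$ be an odd prime not dividing $N$. It exists because the interval contains several primes, and at most one of them divides $N$. For $j\ge3$ choose $l_j\equiv y(\mathsf b_j)\pmod 2$ in $((2j-1)\gamma N,2j\gamma N)$.

Define $l_2$ by $\sum m_jl_j=N$; it is an integer. If $m_2=1$, it has the parity of $y(\mathsf b_2)$. If $m_2=2$, we arrange this by adding $2$ to $m_1$ if necessary. We have $N/3\le l_2\le N$. So $(m,l/N)$ lies in a fixed compact set as in Proposition 5.1.

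The vector $l$ is primitive, so (12) again defines a pair equivalent to $(x,y)$. Proposition 5.1 applies to $\epsilon(x'+\tau y')$ with $\epsilon=1/(N\operatorname{Im}\tau)$, once $N$ is large. ∎

### Sufficiency in A(2)

Let $\Pi\subset V_{\mathbb R}$ be positive and not rational. Then $h\ge2$. There are three cases.

*Case 1: $\Pi$ contains a primitive $y\in V$.* Pair the indices so that $y$ is constant modulo $2$ on each pair, and take a paired basis. Using $\mathrm{Sp}(V)[2]$, we may assume that $y(\mathsf a_j)=0$ and that the $l_j=y(\mathsf b_j)$ are distinct and positive.

In the notation of Lemma 3.1, $\Pi$ has a positive basis $(x,y)$ with $x=y^*+w$, where $w\in V'_{\mathbb R}$ is not rational. Modulo $\mathbb Ry$, moves (iii) and (iv) act on $w$ through $\mathrm{Sp}(V')[2]\ltimes2V'$.

The orbit of $w$ is dense. Indeed, if $v$ is in its closure, $c\in V'$ and $\omega(v,c)\notin\mathbb Q$, then transvections and translations along $c$ show that $v+\mathbb Rc$ is in the closure. Choose a $\mathbb Q$-basis $c_i\in V'$ with all $\omega(w,c_i)$ irrational. By induction the closure contains $w+\sum\mathbb Qc_i$, so it is everything.

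We may therefore assume that all $x(\mathsf a_j)>0$, since this is a nonempty open condition on $w$. Now apply Proposition 5.1 to $\epsilon x+iy$.

*Case 2: $h=2$, $\Pi$ is defined over a real quadratic field, and its Galois conjugate is $\Pi^\perp$.* Take a positive basis $(x,y)$ over this field. The vector $y$ and its conjugate span a rational Lagrangian plane. Let $A\subset\bar H$ be its annihilator. Then $\omega(\cdot,y)$ is evaluation at a vector $\hat y\in A_{\mathbb R}$ of irrational direction, and $x(\hat y)>0$.

The $15$ Lagrangian planes of $\bar H/2\bar H$ correspond to the $15$ choices of two disjoint pairs in $\mathcal I$. So there is one unordered basis of $A/2A$ such that every basis of $A$ reducing to it extends to a paired basis.

Start with a basis of $A$ whose positive cone contains $\hat y$. Repeatedly replace one vector by the sum of the two, keeping $\hat y$ in the cone. The cones shrink to the ray of $\hat y$. By irrationality, two consecutive steps replace different vectors infinitely often. Each time this happens, the three bases involved reduce to the three unordered bases of $A/2A$.

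So there is a paired basis with $x(\mathsf a_j)>0$ and $\hat y=l_1\mathsf a_1+l_2\mathsf a_2$, where $l_j>0$. Here $y(\mathsf a_j)=0$ and $y(\mathsf b_j)=l_j$, and $l_1\neq l_2$ by irrationality. Proposition 5.1 applies to $\epsilon x+iy$.

*Case 3: all other planes.* Let
$$\mathcal X=\{U\in V_{\mathbb C}:\omega(\operatorname{Re}U,\operatorname{Im}U)=1\}=\mathrm{Sp}_{2h}(\mathbb R)/\mathrm{Sp}_{2h-2}(\mathbb R).$$
We use Kapovich's orbit closure theorem [K], completed for $h=2$ in [CDF, §8]. It states that if the plane of $U\in\mathcal X$ contains no rational line and is not as in Case 2, then $\mathrm{Sp}(V)\,U$ is dense in $\mathcal X$.

Choose $U\in\mathcal X$ with plane $\Pi$. Since $\mathrm{Sp}(V)[2]$ is normal of finite index, the closure of $\mathrm{Sp}(V)[2]\,U$ has nonempty interior. This group acts ergodically on $\mathcal X$ by Moore's theorem [M], so the closure is all of $\mathcal X$. By Corollary 2.1 and Proposition 4.1, the classes that occur contain a nonempty open subset of $\mathcal X$. The orbit meets this set, so $U$ occurs. ∎

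### Proof of B(2)–(4)

(2) A rational plane that occurs has $(k,N)\ne(0,0)$, by Proposition 4.1. If two admissible bases have the same $(n_1,n_2,n_3,k,N)$, a braid permuting the $e_j$ makes them congruent modulo $2$. Lemma 3.1 then maps one basis to the other. If $\tau$ also agrees, this map respects the complex structures. The converse is immediate from the definitions.

(3) Combine Lemma 3.2 with Theorem A(1) and A(3).

(4) For odd $g$, order the triple so that $n_2\equiv n_3\pmod 2$. Choose $N\in\{1,2\}$ with the parity (4). Infinitely many $k>0$ then satisfy the conditions of (3). For $g=3$, note that $N$ is even only for the triple $(2,1,0)$, and then $k$ is odd. By A(1), these planes occur with all compatible complex structures.

For even $g\ge4$, Lemma 3.2 and A(4) give the same conclusion for all large $N$ of the parity (4). In both cases $\tau$ ranges over all of $\mathbb H$, and so over the whole modular curve of [HOS]. ∎
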